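\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcounter{rem}[section]
\newenvironment{remark}{\par\medskip\stepcounter{rem}\noindent $\triangleleft$
 \textbf{Remark \thesection.\therem: }}{\ $\triangleright$\par\medskip}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TV}{\mathrm{T.V.}}

\title{A short proof of BV instability for Lax-Friedrichs profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baiti, Bressan and Jenssen showed that discrete shock profiles of the
Lax-Friedrichs scheme for a $2\times2$ system can be discontinuous in BV as
functions of the speed. We prove their theorem by computing one Fourier
coefficient of the derivative of the profile. This coefficient is nonzero at a
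given rational speed and is exactly zero at all other speeds nearby. The proof
gives an explicit lower bound and uses no asymptotic estimates.
\end{abstract}

\section{Introduction}
Let
\[
  u_t+f(u)_x=0
\]
be a strictly hyperbolic system in one space variable, with data of small
total variation. Uniform BV bounds are known for the Glimm scheme \cite{Glimm},
for vanishing viscosity \cite{BB}, and for the semidiscrete upwind scheme
\cite{Bianchini}. In the last two cases the solution is resolved locally into
travelling waves, and the estimates rest on the regular dependence of these
waves on their parameters.

When both time and space are discretized, the travelling waves are the
discrete shock profiles (DSPs). For rational speeds they were constructed by
Jennings \cite{Jennings} for monotone scalar schemes, and by Majda and Ralston
\cite{MR} for weak shocks of systems. See \cite{Serre07} for a survey and
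\cite{Coeuret} for recent work on stability. Serre \cite{Serre96} found an
obstruction to the continuity of DSPs in BV with respect to the speed. Baiti,
Bressan and Jenssen \cite{BBJ} then proved discontinuity in a concrete example
for the Lax-Friedrichs scheme. In \cite{BJB} they used the same resonance to
show that the Godunov scheme can amplify the total variation by an arbitrarily
large factor.

The purpose of this note is to give a short proof of the theorem of
\cite{BBJ}. It concerns the triangular system
\begin{equation}\label{system}
  u_t+f(u)_x=0,\qquad v_t+g(u)_x=0 .
\end{equation}
Throughout, $f$ is any smooth flux which is not affine and satisfies $0<f'<1$.
This gives strict hyperbolicity, and the CFL condition for $\Delta t=\Delta x$.
The flux $g$ will be smooth, with $g'$ compactly supported. By a {\em DSP with
speed $\sigma$} we mean a pair $\Psi=(U,V)$ of bounded functions with limits at
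$\pm\infty$, with $U(-\infty)\neq U(+\infty)$, such that for all $x\in\R$
\begin{align}
  U(x+1)+U(x-1)-2U(x-\sigma)&=f(U(x+1))-f(U(x-1)),\label{DSP1}\\
  V(x+1)+V(x-1)-2V(x-\sigma)&=G(x+1)-G(x-1),\label{DSP2}
\end{align}
where $G=g\circ U$. These equations say that $\Psi(j-\sigma n)$ solves the
Lax-Friedrichs scheme.

The theorem of \cite{BBJ} provides a flux $g$, rational speeds
$\lambda_n\to\lambda\in\mathbb Q$, and DSPs $\Psi_n,\Psi$ with these speeds,
such that $\Psi_n-\Psi$ contains at least a fixed positive amount of variation.
(This lower bound is written there as $\TV(\Psi_n-\Psi)=O(1)$.) The proof
approximates the discrete Green's function by the heat kernel and estimates
oscillating sums of fractional parts, for $\lambda=1/2$ and speeds $k/(2k+1)$.
In Theorem~\ref{main} we obtain
\[
  \TV(\Psi_n-\Psi)\geq\frac1{2\lambda}
\]
for any rational $\lambda$ in an interval of shock speeds, any sequence of
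other rational speeds close to $\lambda$, and any choice of the profiles
$\Psi_n$.

The underlying idea is Serre's \cite{Serre96,Serre07}. For a profile of bounded
variation he observed that
\[
  Y(x;h)=\sum_{j\in\Z}\big[\Psi(x+j+h)-\Psi(x+j)\big]
\]
has both periods $1$ and $\sigma$ in $x$. This forces $Y$ to be independent of
$x$ at irrational speeds, but not at rational ones. The number we compute is, up to a
factor, one Fourier coefficient of the second component of $Y$. For
(\ref{system}) it can be evaluated exactly, and a Laurent series supplies the
profiles to which the computation applies.

The complete proof is in Sections \ref{profiles} and \ref{variation}.
Section \ref{location} is a supplement. It shows that the variation lies at a
distance of order $|\lambda_n-\lambda|^{-2}$ behind the shock, as described in
\cite{BBJ}.

\section{Outline of the argument}
For a function $w$ of bounded variation, let the finite measure $dw$ be its
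distributional derivative, and put
\[
  \widehat{dw}(\xi)=\int_\R e^{-i\xi x}\,dw(x).
\]
This function is continuous in $\xi$, and
\begin{equation}\label{bound}
  |\widehat{dw}(\xi)|\leq\TV(w).
\end{equation}

Consider first a viscous profile of the second equation, $-\sigma V'+G'=V''$.
Here $\widehat{dV}=(\sigma+i\xi)^{-1}\widehat{dG}$, and the multiplier is smooth
in $\sigma>0$. For (\ref{DSP2}) the multiplier is instead
\[
  \frac{i\sin\xi}{\cos\xi-e^{-i\sigma\xi}}\,.
\]
At $\xi=0$ it has the form $0/0$, and its limit $1/\sigma$ expresses the
Rankine-Hugoniot condition. If $\sigma=p/q$, the multiplier has period $2\pi q$,
so it also takes the value $1/\sigma$ at $\xi=2\pi q$. If we now change $\sigma$
slightly, the numerator still vanishes at $2\pi q$ while the denominator does
not, and the value drops to $0$. By (\ref{bound}), this jump is a lower bound
for the variation of the difference of the profiles, once $g$ is chosen with
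$\widehat{dG}(2\pi q)\neq0$.

\section{Profiles with rational speed}\label{profiles}
\subsection{The first component}
We need an open interval $\Lambda\subset\,]0,1[$ such that, for each rational
$\sigma\in\Lambda$, equation (\ref{DSP1}) has a bounded, monotone, nonconstant
solution $U^{(\sigma)}$. Any such interval and any such solutions will do.

As in \cite{BBJ}, they are provided by Jennings' existence theorem for monotone
schemes \cite{Jennings}, in the following form. {\em Assume that $f''\neq0$ on
the closed interval with endpoints $u_\pm$, that $f'(u_-)>f'(u_+)$, and that
\[
  \sigma=\frac{f(u_-)-f(u_+)}{u_--u_+}
\]
is rational. Then (\ref{DSP1}) has a monotone solution with
$U(\pm\infty)=u_\pm$.} (For $y\mapsto U(2y)$, equation (\ref{DSP1}) is the
profile equation of the strictly monotone upwind scheme with flux $(u+f(u))/2$
and speed $(1+\sigma)/2$. A monotone solution on a lattice can be extended to
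$\R$ as a step function.) Since $f$ is not affine, there is an interval on which
$f''\neq0$. Fixing $u_+$ and varying $u_-$ in it, we obtain an open interval
$\Lambda$ of speeds.

For one particular flux no citation is needed, because the profiles are given by
Lax's discrete Cole-Hopf transformation \cite{Lax}; see also
\cite{BJB,Serre07}.

\begin{proposition}\label{explicit}
Let $f(u)=\ln\cosh u$ for $u\geq1/3$, extended smoothly to $\R$ with
$1/4<f'<1$. Then one can take $\Lambda=\,]1/3,1[$, with smooth profiles
$U^{(\sigma)}$ which depend continuously on $\sigma$, both uniformly and in
total variation.
\end{proposition}

\begin{proof}
Fix $u_+=1/3$. As $u_-$ increases from $1/3$ to $\infty$, the shock speed
$\sigma$ increases continuously from $\tanh(1/3)<1/3$ to $1$. Set
\[
  Z(x)=e^{-u_-x}+e^{-u_+x},\qquad P=\ln Z,\qquad
  U(x)=\frac{P(x-1)-P(x+1)}2 .
\]
Since $P$ is convex and $P'(\pm\infty)=-u_\pm$, the function $U$ decreases from
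$u_-$ to $u_+$. The number $b=f(u_\pm)-\sigma u_\pm$ is the same for both signs,
so $Z(x-1)+Z(x+1)=2e^bZ(x-\sigma)$. Dividing by $2\sqrt{Z(x-1)Z(x+1)}$ and
taking logarithms, we find
\[
  f(U(x))=b+P(x-\sigma)-\frac{P(x-1)+P(x+1)}2 .
\]
Subtracting this identity at $x-1$ from the same identity at $x+1$ gives
(\ref{DSP1}). Finally, $U'\leq0$, and both $U'(x)$ and $\int U'=u_+-u_-$ are
continuous in $\sigma$. By Scheff\'e's lemma, $\sigma\mapsto U'$ is continuous
in $L^1$. The value $U(+\infty)$ is fixed, so uniform convergence follows.
\end{proof}

\subsection{The second component}
\begin{proposition}\label{second}
Let $\sigma=p/q\in\,]0,1[$ with $p,q\in\mathbb N$, and let $G$ have bounded
variation. Then (\ref{DSP2}) has a solution $V$ of bounded variation.
\end{proposition}

\begin{proof}
Let
\[
  D(z)=z^q+z^{-q}-2z^{-p},\qquad N(z)=z^q-z^{-q}.
\]
Suppose that $|z|=1$ and $D(z)=0$. Then $z^{-p}$ is the midpoint of $z^q$ and
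$z^{-q}$. All three points lie on the unit circle, so they coincide. Hence
$N(z)=0$ and $zD'(z)=2pz^{-p}\neq0$. Thus $N/D$ has only removable singularities
on the unit circle, and in an annulus around it
\[
  \frac{N(z)}{D(z)}=\sum_{k\in\Z}c_kz^k,\qquad \sum_{k\in\Z}|c_k|<\infty .
\]
Define
\begin{equation}\label{V}
  V(x)=\sum_{k\in\Z}c_k\,G(x+k/q).
\end{equation}
Then $\TV(V)\leq\TV(G)\sum|c_k|$. Comparing coefficients in
$D(z)\sum c_kz^k=N(z)$ gives
$c_{k-q}+c_{k+q}-2c_{k+p}=\delta_{k,q}-\delta_{k,-q}$. Multiplying by
$G(x+k/q)$ and summing over $k$, we obtain (\ref{DSP2}).
\end{proof}

We write $V^{(\sigma)}$ for the function (\ref{V}) with
$G=g\circ U^{(\sigma)}$. For every smooth $g$ and every rational
$\sigma\in\Lambda$, the pair $(U^{(\sigma)},V^{(\sigma)})$ is a DSP of bounded
variation.

\begin{remark}
The first component of a DSP determines the second up to a constant. Indeed, on
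each coset of $q^{-1}\Z$ the difference of two second components is a bounded
solution of the recurrence with symbol $D$. The zeros of $D$ on the unit circle
satisfy $z^{2q}=1$, so this difference has period $2$. Having a limit at
$+\infty$, it is constant. In particular, (\ref{V}) agrees up to a constant with
the profile obtained in \cite{BBJ} from Duhamel's principle.
\end{remark}

\section{Variation of the difference of two profiles}\label{variation}
\begin{proposition}\label{jump}
Let $V$ and $G$ have bounded variation and satisfy (\ref{DSP2}) with
$\sigma>0$. Let $\omega=2\pi q$, where $q$ is a positive integer. Then
\[
  \widehat{dV}(\omega)=
  \begin{cases}
    \sigma^{-1}\,\widehat{dG}(\omega)&\text{if } q\sigma\in\Z,\\
    0&\text{if } q\sigma\notin\Z.
  \end{cases}
\]
\end{proposition}

\begin{proof}
Differentiating (\ref{DSP2}) and taking Fourier transforms, we get
\[
  \big(\cos\xi-e^{-i\sigma\xi}\big)\,\widehat{dV}(\xi)
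  =i\sin\xi\;\widehat{dG}(\xi)\qquad\text{for all }\xi\in\R .
\]
At $\xi=\omega$ this reads $(1-e^{-2\pi iq\sigma})\,\widehat{dV}(\omega)=0$,
which settles the case $q\sigma\notin\Z$. If $q\sigma\in\Z$, divide by
$\xi-\omega$ and let $\xi\to\omega$. Both transforms are continuous, so the
limit is $i\sigma\,\widehat{dV}(\omega)=i\,\widehat{dG}(\omega)$.
\end{proof}

Now fix $\lambda=p/q\in\Lambda$, and set $\omega=2\pi q$ and $\rho=1/(6q)$.
Since $U=U^{(\lambda)}$ is not constant, after a translation we have
$U(-\rho)\neq U(\rho)$. As in \cite{BBJ}, we concentrate the source near one
point. Choose a smooth monotone function $g$ with
\[
  g(U(-\rho))=0,\qquad g(U(\rho))=1,
\]
and with $g'$ supported in the open interval between $U(-\rho)$ and $U(\rho)$.
Then $G=g\circ U$ is nondecreasing, and $dG$ is a probability measure on
$[-\rho,\rho]$. Therefore
\begin{equation}\label{half}
  |\widehat{dG}(\omega)|\geq\int\cos(\omega x)\,dG(x)\geq\cos\frac\pi3=\frac12 .
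\end{equation}

Let $(\tilde U,\tilde V)$ be any DSP of bounded variation for this system, with
a speed $\sigma>0$ such that $0<|\sigma-\lambda|<1/q$. Then $q\sigma\notin\Z$,
and $g\circ\tilde U$ has bounded variation. We apply Proposition~\ref{jump} to
both profiles and use (\ref{bound}) and (\ref{half}):
\begin{equation}\label{key}
  \TV\big(\tilde V-V^{(\lambda)}\big)\geq
  \big|\widehat{d\tilde V}(\omega)-\widehat{dV^{(\lambda)}}(\omega)\big|
  =\frac{|\widehat{dG}(\omega)|}{\lambda}\geq\frac1{2\lambda}\,.
\end{equation}
If instead $(\tilde U,\tilde V)$ has infinite variation, so does its difference
from $(U^{(\lambda)},V^{(\lambda)})$. Together with Section~\ref{profiles}, this
establishes the result.

\begin{theorem}\label{main}
Let $f$ be smooth and not affine, with $0<f'<1$. Let $\Lambda$ be an interval of
speeds as in Section~\ref{profiles}, and let $\lambda=p/q\in\Lambda$. There exist
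a smooth flux $g$, with $g'$ compactly supported, and a Lax-Friedrichs DSP
$\Psi$ for (\ref{system}), of speed $\lambda$ and of bounded variation, with the
following property. For every sequence of rationals $\lambda_n\in\Lambda$ with
$0<|\lambda_n-\lambda|<1/q$, there are DSPs $\Psi_n$ of speed $\lambda_n$ and of
bounded variation, and every choice of DSPs with these speeds satisfies
\[
  \TV(\Psi_n-\Psi)\geq\frac1{2\lambda}\qquad\text{for all }n .
\]
In particular, taking $\lambda_n\to\lambda$, the DSPs do not depend continuously
in BV on their speed.
\end{theorem}

\begin{remark}
Since the $\Psi_n$ are arbitrary, the discontinuity cannot be removed by
translating or otherwise renormalizing them. Nor is it caused by the scalar
equation. Take $f$ from Proposition~\ref{explicit}, with $\lambda=1/2$ and
$\lambda_n=n/(2n+1)$, $n\geq2$. Then $U^{(\lambda_n)}\to U^{(\lambda)}$ in BV,
while (\ref{key}) gives $\TV(V^{(\lambda_n)}-V^{(\lambda)})\geq1$.
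\end{remark}

\section{Location of the oscillations}\label{location}
We keep $\lambda$, $\omega$, $\rho$ and $g$ as above. In this section we also
assume that $U^{(\sigma)}(\pm\rho)\to U^{(\lambda)}(\pm\rho)$ as
$\sigma\to\lambda$, which holds for the profiles of Proposition~\ref{explicit}.
Moving the frequency slightly off the real axis then shows where the variation
is.

\begin{proposition}\label{far}
Fix $0<c<C$. For rational $\sigma=\lambda+\eps$ put
\[
  W=V^{(\sigma)}-V^{(\lambda)},\qquad J=[-C\eps^{-2},-c\eps^{-2}].
\]
There is $\kappa>0$ such that, for all sufficiently small $\eps\neq0$,
\begin{equation}\label{farest}
  \TV(W;J)\geq\frac{\kappa}{|\eps|},\qquad
  \int_J|W(x+1)-W(x)|\,dx\geq\kappa .
\end{equation}
\end{proposition}

\begin{proof}
The function $\cos\zeta-e^{-i\sigma\zeta}$ vanishes at
$(\zeta,\sigma)=(\omega,\lambda)$, where its partial derivatives are $i\lambda$
and $i\omega$. By the implicit function theorem it has a complex zero
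\[
  \zeta=\alpha-i\beta=\omega-\frac{\omega}{\lambda}\,\eps+O(\eps^2),
  \qquad \alpha,\beta\in\R .
\]
Thus $\beta=O(\eps^2)$. Moreover
$e^{-2\sigma\beta}=|\cos\zeta|^2\leq1+\sinh^2\beta$, which for small $\beta$
forces $\beta\geq0$.

Write $V=V^{(\sigma)}$ and $G=g\circ U^{(\sigma)}$. For small $\eps$, $dG$ is
again a probability measure on $[-\rho,\rho]$, so (\ref{half}) holds for it and
$|\widehat{dG}(\zeta)|\geq1/3$. Let $(\mu,\nu)$ be either $(dV,dG)$ or
\[
  \Big(\big[V(x+1)-V(x)\big]dx,\ \big[G(x+1)-G(x)\big]dx\Big).
\]
In both cases the measures are finite, and $\nu$ is supported in $[-2,1]$. By
(\ref{DSP2}), every bounded Borel function $\phi$ satisfies
\[
  \int\big[\phi(x-1)+\phi(x+1)-2\phi(x+\sigma)\big]\,d\mu
  =\int\big[\phi(x-1)-\phi(x+1)\big]\,d\nu .
\]
For $a\leq-3$, take $\phi(x)=e^{-i\zeta x}$ when $x\geq a$, and $\phi(x)=0$
otherwise. Then $|\phi|\leq e^{-\beta a}$, and by the choice of $\zeta$ the
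bracket on the left vanishes outside $I_a=[a-1,a+1[$. The right-hand side equals
$2i\sin\zeta\;\hat\nu(\zeta)$, where $\hat\nu(\zeta)=\int e^{-i\zeta x}d\nu$.
Hence
\begin{equation}\label{local}
  |\mu|(I_a)\geq\tfrac12\,e^{\beta a}\,|\sin\zeta|\,|\hat\nu(\zeta)| .
\end{equation}
For $a\in J$ the factor $e^{\beta a}$ is bounded below uniformly in $\eps$, and
$|\sin\zeta|$ is of exact order $|\eps|$. In the first case
$|\hat\nu(\zeta)|\geq1/3$. In the second case
$\hat\nu(\zeta)=(i\zeta)^{-1}(e^{i\zeta}-1)\,\widehat{dG}(\zeta)$ is of exact
order $|\eps|$.

The interior of $J$ contains at least $(C-c)\eps^{-2}/3$ disjoint intervals
$I_a$. Summing (\ref{local}) over them gives (\ref{farest}) with $V$ in place of
$W$. Subtracting $V^{(\lambda)}$ changes each left-hand side by at most the
variation of $V^{(\lambda)}$ on $]-\infty,1-c\eps^{-2}]$, which tends to zero
with $\eps$.
\end{proof}

\begin{remark}
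The integral in (\ref{farest}) is the average, over $\theta\in[0,1[$, of the
variation of $W$ along the points of the grid $\theta+\Z$ in $J$. A fixed amount
of variation is therefore present in the grid values themselves. On the real
line, the first estimate shows that $\TV(W)\to\infty$ as $\eps\to0$. For these
profiles the lower bound of Theorem~\ref{main} thus has no matching upper bound.
\end{remark}

\end{document}
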